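\documentclass[oneside,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{aspt}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Time-Uniform Filtering with a Static Parameter]{Time-Uniform Monte Carlo Filtering \\ with an Unknown Static Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a recursive Monte Carlo algorithm that approximates the posterior distribution of a static parameter in a hidden Markov model to within $O(N^{-1/2})$ in total variation, uniformly in time, at an expected cost of $O(N)$ operations per observation. What it stores between observations grows only polylogarithmically with time. The same error bound holds for the joint posterior of the parameter and the signal. We assume a drift condition, analyticity in the parameter, local Lipschitz continuity in the state, and identifiability. Neither compactness of the state space nor strong mixing is required, and the result applies to the stochastic volatility model.
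\end{abstract}

\maketitle

\section{Introduction}

Let a signal $(X_k)$ and its observations $(Y_k)$ be generated by
$$
X_k=f_\vartheta(X_{k-1},\zeta_k),\qquad\qquad Y_k=h_\vartheta(X_k,\eta_k),
$$
with independent i.i.d.\ noise sequences $(\zeta_k)$, $(\eta_k)$. The parameter $\vartheta$ is drawn once from a prior distribution and is never observed. We wish to track the conditional law of $(\vartheta,X_n)$ given $Y_1,\ldots,Y_n$ as the observations arrive.

When $\vartheta$ is known, particle filters \cite{GSS93} solve this problem. Much of their value lies in the fact that, for suitably ergodic signals, a fixed effort per time step buys a fixed accuracy for all time \cite{DmG01,vH09}. In applications $\vartheta$ is seldom known. The pair $(\vartheta,X_k)$ is still a Markov signal, but it is not ergodic, and the available methods either lose the posterior as time goes on or become steadily more expensive. Whether this can be avoided is a long-standing question in sequential Monte Carlo, often called the \emph{static parameter problem}; see \cite{Kan15,Jac15}. We show that it can be avoided for a large class of models.

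\subsection{A toy example}

Take $\vartheta$ uniform on $[-0.95,0.95]$, and let
$$
X_k=\vartheta X_{k-1}+\zeta_k,\quad X_0=0,\qquad\qquad Y_k=X_k+\eta_k,
$$
with standard Gaussian noise. After $n$ observations, the posterior $\Pi_n$ of $\vartheta$ has width of order $n^{-1/2}$. The following considerations are heuristic, but they explain the design of our algorithm.

A bootstrap filter for $(\vartheta,X_k)$ draws $N$ values of the parameter at the start, and afterwards only copies them. Once $n\gg N^2$, none of these values is likely to lie in the bulk of $\Pi_n$. Suppose instead that we could afford one $N$-particle filter for every value $\theta$ of the parameter. Each observation then adds to the estimated log-likelihood a random error of order $N^{-1/2}$ and a bias of order $N^{-1}$. If the random errors are unrelated for different $\theta$, they ruin the posterior when $n\gg N$. If they are smooth in $\theta$, they add up to a slope of order $\sqrt{n/N}$. Over a distance $n^{-1/2}$, such a slope changes the log-likelihood by $N^{-1/2}$, \emph{whatever the value of $n$}. The bias, however, adds up to a slope of order $n/N$, which ruins the posterior when $n\gg N^2$.

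We therefore need estimates of the log-likelihood increments that are smooth in $\theta$ and almost unbiased, with bounded variance and bounded cost. They must also be stored in a compact form that is valid for all $\theta$, because we do not know in advance where the posterior will settle and cannot return to old data.

\subsection{Previous work}

For a known parameter, Del Moral and Guionnet \cite{DmG01} proved time-uniform error bounds under strong mixing. Van Handel \cite{vH09} showed that ergodicity of the signal and tightness of the particles suffice for uniform consistency in time average. Later results on noncompact spaces include \cite{Whi13,DMO14,DG26}. All this work relies on a forgetting property of the filter, and a static parameter is not forgotten in this way.

The methods for static parameters are surveyed in \cite{Kan15}. Those based on sufficient statistics of particle paths \cite{Sto02} suffer from the coalescence of these paths. The SMC$^2$ algorithm \cite{CJP13} targets the exact posterior, but it stores all the data, and its cost up to time $n$ is of order $n^2$. Among recursive methods, Papavasiliou \cite{Pap05} and Crisan and M\'iguez \cite{CM17} obtained time-uniform convergence for the integrals of fixed test functions. These are the closest earlier results. Such a criterion does not resolve the scale $n^{-1/2}$: for large $n$, it does not distinguish $\Pi_n$ from a point mass near $\vartheta$. Recursive particle maximum likelihood \cite{TD21} and artificial parameter dynamics \cite{CGAD24} provide point estimates, and their guarantees do not concern the posterior at this scale either.

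Our algorithm produces approximations $\Pi_n^N$ with
$$
\sup_{n\ge1}\,\E\|\Pi_n^N-\Pi_n\|_\TV\le\frac{C}{\sqrt N},
$$
at an expected cost of at most $CN$ operations per observation. In particular, all posterior probabilities are correct to within $O(N^{-1/2})$ at all times. We know of no earlier algorithm with a time-uniform guarantee of this kind at bounded cost, even under strong mixing.

Several known ideas enter the construction. Filtering on a random grid is the counterpart of Rust's method in dynamic programming \cite{Rus97}; see also \cite{LZCC05}. Randomized telescoping sums are due to McLeish \cite{McL11} and to Rhee and Glynn \cite{RG15}, and sample splitting was combined with them in \cite{BG15}. Polynomials were used as approximate sufficient statistics in \cite{Erol13,HAB17}. Our forgetting estimate uses the two-path argument of \cite{KV08,DFMP09}. The main new steps are an estimate that converts an error in the slope of the log-likelihood into a time-uniform error in total variation, and a jackknife coupling of random grids that cancels their errors to second order. This cancellation is what allows both the variance and the cost to stay bounded.

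\subsection{Organization of the paper}

Section \ref{sec:general} defines the model and gives a general condition under which an approximate log-likelihood yields an accurate posterior. Section \ref{sec:algo} describes the algorithm and its cost. Section \ref{sec:suff} contains the assumptions on the model, examples, and the main result, theorem \ref{thm:main}. Three auxiliary inequalities are collected in appendix \ref{app:facts}, and the proofs are given in appendix \ref{app:proofs}.

\section{A General Approximation Theorem}
\label{sec:general}

\subsection{The hidden Markov model and the posterior}

The parameter lies in $\Theta=[-1,1]^p$; any compact box can be rescaled to this one. The signal takes values in $\R^d$, and the observations in a Polish space $\mathbb Y$ with a $\sigma$-finite measure $\varphi$. To treat the initial law as a transition, we add a fictitious state $*$ and set $X_0=*$. The following assumption is in force throughout.

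\begin{aspt}[Nondegeneracy]
\label{aspt:nondeg}
Under $\PP_\theta$, the signal is a Markov chain with transition density $q_\theta(x,x')$, where $x\in\R^d\cup\{*\}$ and $x'\in\R^d$. Given the signal, the observations $(Y_k)_{k\ge1}$ are independent, and $Y_k$ has law $\Upsilon_\theta(X_k,y)\,\varphi(dy)$. The functions $q$ and $\Upsilon$ are jointly measurable and strictly positive.
\end{aspt}

Let $\Pi$ be any probability measure on $\Theta$. Under $\PP$, the parameter $\vartheta$ has law $\Pi$, and given $\vartheta=\theta$ the model has law $\PP_\theta$. The random numbers used by an algorithm are independent of the parameter, signal and observations, and are included in all expectations. The log-likelihood and the posterior are
$$
\LL_n(\theta)=\log\int\prod_{k=1}^nq_\theta(x_{k-1},x_k)\Upsilon_\theta(x_k,Y_k)\,dx_1\cdots dx_n,
\qquad
\Pi_n(d\theta)\propto e^{\LL_n(\theta)}\,\Pi(d\theta),
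$$
where $x_0=*$. Write $\pi_n^\theta$ for the filter at the parameter value $\theta$. The conditional law of $(\vartheta,X_n)$ given $Y_1,\ldots,Y_n$ is then $\pi_n(d\theta,dx)=\Pi_n(d\theta)\,\pi_n^\theta(dx)$. We use the norm $\|\mu\|_\TV=\sup_{|f|\le1}|\mu(f)|$, and denote by $\Lip(f)$ the Lipschitz constant of a function on $\Theta$.

\subsection{A general approximation theorem}

In place of ergodicity of $(\vartheta,X_k)$, we require that the parameter can be estimated at the usual rate. The estimator appears only in the proofs, and need not be computable.

\begin{aspt}[Concentration]
\label{aspt:conc}
There are constants $c_*,C_*>0$ and $\Theta$-valued statistics $\hat\theta_n=\hat\theta_n(Y_1,\ldots,Y_n)$ such that $\E\exp(c_*\sqrt n\,|\hat\theta_n-\vartheta|)\le C_*$ for all $n\ge1$.
\end{aspt}

\begin{thm}
\label{thm:approx}
Suppose that assumption \ref{aspt:conc} holds. Let $\Delta$ be a random Lipschitz function on $\Theta$, and define the probability measure $\hat\Pi_n(d\theta)\propto e^{\LL_n(\theta)+\Delta(\theta)}\,\Pi(d\theta)$. Then
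$$
\E\|\hat\Pi_n-\Pi_n\|_\TV\le\frac{8\sqrt{C_*}}{c_*}\left(\frac{\E\Lip(\Delta)^2}{n}\right)^{1/2}.
$$
\end{thm}

The proof is in appendix \ref{app:approx}. The error in the log-likelihood may thus grow like a random walk without any growth in the error of the posterior.

\begin{rem}
\label{rem:memory}
\textit{Some growth of memory is unavoidable.} Suppose that assumption \ref{aspt:conc} holds and that $\Pi$ has a bounded density. Let $\hat\Pi_n$ be any approximation that takes at most $2^m$ values and has $\E\|\hat\Pi_n-\Pi_n\|_\TV\le1/8$. Then $m\ge\frac p2\log_2n-C$. Indeed, let $U$ be the ball of radius $t/\sqrt n$ about $\hat\theta_n$, with $t$ chosen so that $\PP(\vartheta\notin U)\le1/16$. Then $\E\hat\Pi_n(U^c)\le1/8$, so with probability at least $1/2$ we have both $\vartheta\in U$ and $\hat\Pi_n(U)>1/2$. Two balls of mass greater than $1/2$ must intersect. On this event, each value of $\hat\Pi_n$ therefore confines $\vartheta$ to a set of diameter at most $4t/\sqrt n$. Hence $1/2\le C2^mn^{-p/2}$.
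\end{rem}

\section{The Random Grid Filter}
\label{sec:algo}

We now construct estimates of the increments $\LL_k-\LL_{k-1}$, where $\LL_0=0$. They are indexed by a level $\ell\ge1$, which determines a window length, a polynomial degree and a probability:
$$
L_\ell=\lceil\ell\log(\ell+1)\rceil,\qquad m_\ell=\ell^8,\qquad\omega_\ell=(2^{5/2}-1)\,2^{-5\ell/2}.
$$
Note that $\sum_\ell\omega_\ell=1$. We also fix a probability density $\nu(x)\propto e^{-|x|^\gamma}$ on $\R^d$. The exponent $\gamma>0$ will be chosen in section \ref{sec:suff}.

A \emph{grid} of size $M$ is an array $\xi=(\xi_j^i)$ of i.i.d.\ samples from $\nu$, with $M$ particles $i=1,\ldots,M$ at each time $j$. Only the times in the window being used are sampled. Write $\xi\cup\xi'$ for the grid obtained by pooling the particles of two grids at each time. For integers $1\le a\le b$, and with $x_{a-1}=*$, define
$$
W_\theta^{a,b}(x_a,\ldots,x_b)=\prod_{j=a}^b\frac{q_\theta(x_{j-1},x_j)\Upsilon_\theta(x_j,Y_j)}{\nu(x_j)},
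\qquad
Z_\theta^{a,b}(\xi)=\frac1{M^{b-a+1}}\sum_{i_a,\ldots,i_b}W_\theta^{a,b}(\xi_a^{i_a},\ldots,\xi_b^{i_b}).
$$
We set $Z_\theta^{a,a-1}(\xi)=1$. The sum is computed in $O((b-a+1)M^2)$ operations as $\sum_iv_b^i$, where
\begin{equation}
\label{eq:forward}
v_a^i=\frac{\Upsilon_\theta(\xi_a^i,Y_a)\,q_\theta(*,\xi_a^i)}{M\nu(\xi_a^i)},\qquad
v_j^i=\frac{\Upsilon_\theta(\xi_j^i,Y_j)}{M\nu(\xi_j^i)}\sum_{i'=1}^Mv_{j-1}^{i'}\,q_\theta(\xi_{j-1}^{i'},\xi_j^i).
\end{equation}
The same particles serve for all $\theta$, so $Z_\theta^{a,b}(\xi)$ inherits the smoothness of the model in $\theta$.

Fix a time $k$ and put $a_\ell=\max(1,k-L_\ell)$. The basic estimate of $\LL_k-\LL_{k-1}$, and its jackknife version for two grids of equal size, are the following functions of $\theta$:
\begin{align*}
F_\ell(\xi)&=\log Z_\theta^{a_\ell,k}(\xi)-\log Z_\theta^{a_\ell,k-1}(\xi),\\
S_\ell(\xi,\xi')&=2F_\ell(\xi\cup\xi')-\tfrac12F_\ell(\xi)-\tfrac12F_\ell(\xi').
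\end{align*}
Let $\II_m$ denote interpolation by a polynomial of degree at most $m$ in each variable, at the $(m+1)^p$ \emph{nodes} whose coordinates are of the form $\cos(j\pi/m)$. Define $D_{k,1}=\II_{m_1}S_1(\xi,\xi')$, with independent grids of size $2$. For $\ell\ge2$, draw four independent grids $\xi_{(1)},\ldots,\xi_{(4)}$ of size $2^{\ell-1}$, and define
$$
D_{k,\ell}=\II_{m_\ell}S_\ell(\xi_{(1)}\cup\xi_{(2)},\,\xi_{(3)}\cup\xi_{(4)})
-\frac14\sum_{i=1}^2\sum_{j=3}^4\II_{m_{\ell-1}}S_{\ell-1}(\xi_{(i)},\xi_{(j)}).
$$
The conditional means of the $D_{k,\ell}$ given the observations form a telescoping series in $\ell$. We will see that $D_{k,\ell}$ has mean square roughly $8^{-\ell}$, while its cost is roughly $4^\ell$. The probabilities $\omega_\ell$ lie between $8^{-\ell}$ and $4^{-\ell}$ in order of magnitude. Algorithm \ref{alg} samples the terms of the series with these probabilities.

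\begin{algorithm}[ht]
Set $\LL^N=0$\;
\For{$k=1,2,\ldots$}{
Read $Y_k$, and set $\bar\ell_k=\lceil\frac12\log_2(2kN)\rceil$\;
\For{$i=1,\ldots,N$}{
Sample a level $\ell$ from the distribution $(\omega_\ell)$\;
If $\ell\le\bar\ell_k$, compute $D_{k,\ell}$ from fresh grids and add $D_{k,\ell}/(N\omega_\ell)$ to $\LL^N$\;
}
Set $\LL_k^N=\LL^N$ and $\Pi_k^N(d\theta)\propto e^{\LL_k^N(\theta)}\,\Pi(d\theta)$\;
}
\caption{Random Grid Filter for a Static Parameter}
\label{alg}
\end{algorithm}

The polynomial $\LL^N$ is stored as a sum of interpolants, with one table of values at the nodes for each level. It is updated by adding to at most two of these tables, and this collection of tables is the representation of $\Pi_k^N$. We count an arithmetic operation, an evaluation of an elementary function or of $q$ or $\Upsilon$, and a draw from $\nu$ or $(\omega_\ell)$ as one operation each.

\begin{prop}
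\label{prop:cost}
There is a constant $C$, depending only on $p$, such that the following hold for all $n,N\ge1$ and every observation sequence.
\begin{enumerate}
\item The $n$th step of algorithm \ref{alg} takes at most $CN$ operations in expectation.
\item After this step, it suffices to retain $C\log^{8p+1}(2nN)$ real numbers and the $C\log^2(2nN)$ most recent observations.
\end{enumerate}
\end{prop}

See appendix \ref{app:cost} for the proof.

The signal can be sampled when it is needed. Given $\theta$, take $\ell=1+\lceil\frac32\log_2N\rceil$ and run (\ref{eq:forward}) from time $\max(1,n-L_\ell)$ to time $n$ on a fresh grid of size $2^\ell$. Then select $\xi_n^i$ with probability proportional to $v_n^i$. This takes $O(N^3\log^2(2N))$ operations, independently of $n$, and uses only the last $O(\log^2(2N))$ observations. Let $\pi_n^{\theta,N}$ be the law of the selected point given the observations, and put
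$$
\pi_n^N(d\theta,dx)=\Pi_n^N(d\theta)\,\pi_n^{\theta,N}(dx).
$$

\section{Sufficient Conditions for Uniform Consistency}
\label{sec:suff}

\subsection{Accuracy of the log-likelihood}

Fix $\alpha>0$, and let $V(x)=1+|x|^\alpha$ and $V(*)=1$. For $\rho>0$, write $\Theta_\rho$ for the set of $z\in\mathbb C^p$ whose coordinates are all at distance less than $\rho$ from $[-1,1]$. The bounds in the next three assumptions are uniform in $\theta\in\Theta$ and in all the other variables.

\begin{aspt}[Drift]
\label{aspt:drift}
For some $c_0>0$ and $0<\kappa<1$,
$$
\int e^{c_0V(x')}q_\theta(x,x')\,dx'\le Ce^{\kappa c_0V(x)}.
$$
\end{aspt}

\begin{aspt}[Analyticity]
\label{aspt:anal}
For some $r>0$, the functions $\theta\mapsto\log q_\theta(x,x')$ and $\theta\mapsto\log\Upsilon_\theta(x,y)$ extend holomorphically to $\Theta_r$, where they satisfy
$$
|\log q_z(x,x')|\le C\{V(x)+V(x')\},\qquad
|\log\Upsilon_z(x,y)-\log\Upsilon_0(x,y)|\le CV(x)+u(y).
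$$
Here $u\ge0$ is such that $\int e^{c_1u(y)}\Upsilon_\theta(x,y)\,\varphi(dy)\le Ce^{CV(x)}$ for some $c_1>0$.
\end{aspt}

\begin{aspt}[Continuity]
\label{aspt:lip}
There exist $0<\alpha'<\alpha$ and $w:\mathbb Y\to[1,\infty[$, with $\sup_{\theta,k}\E_\theta w(Y_k)^s<\infty$ for every $s<\infty$, such that the following holds for all $R\ge1$. When their state arguments have norm at most $R$, the functions $\log q_\theta(\cdot,\cdot)$ and $\log q_\theta(*,\cdot)$ have Lipschitz constant at most $\exp(CR^{\alpha'})$, and $\log\Upsilon_\theta(\cdot,y)$ has Lipschitz constant at most $w(y)\exp(CR^{\alpha'})$.
\end{aspt}

From now on, the exponent of $\nu$ is any number with $\max(\alpha',\alpha/2)<\gamma<\alpha$. The algorithm needs no other information about the constants in these assumptions.

\begin{thm}
\label{thm:loglik}
Suppose that assumptions \ref{aspt:drift}--\ref{aspt:lip} hold. For all $n,N\ge1$ there is a random Lipschitz function $\Delta_n^N$ such that $\LL_n^N(\theta)=\LL_n(\theta)+\Delta_n^N(\theta)$ a.s.\ for each $\theta\in\Theta$, and
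$$
\E\Lip(\Delta_n^N)^2\le\frac{Cn}{N}.
$$
The constant $C$ does not depend on $n$, $N$ or the prior $\Pi$.
\end{thm}

The proof occupies appendix \ref{app:loglik}.

\subsection{Identifiability}

Under assumptions \ref{aspt:drift} and \ref{aspt:anal}, the signal has a unique invariant law $\lambda_\theta$ for each $\theta$ (appendix \ref{app:conc}). Let $\bar\E_\theta$ denote expectation in the model with $X_1\sim\lambda_\theta$.

\begin{aspt}[Identifiability]
\label{aspt:ident}
There is a bounded measurable function $\Psi$ of finitely many observations, with values in a Euclidean space, such that $\bar\Psi(\theta)=\bar\E_\theta\Psi(Y_1,\ldots,Y_{k_0})$ satisfies $|\bar\Psi(\theta)-\bar\Psi(\theta')|\ge c\,|\theta-\theta'|$ for some $c>0$ and all $\theta,\theta'\in\Theta$.
\end{aspt}

By compactness, it suffices that $\bar\Psi$ be injective and continuously differentiable, with a derivative of rank $p$ everywhere. The function $\Psi$ is not used by the algorithm.

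\begin{prop}
\label{prop:conc}
Assumptions \ref{aspt:drift}, \ref{aspt:anal} and \ref{aspt:ident} imply assumption \ref{aspt:conc}, with constants that do not depend on $\Pi$.
\end{prop}

This is proved in appendix \ref{app:conc}.

As an example, let $X_k=\mu+\phi(X_{k-1}-\mu)+\sigma\zeta_k$, started at a point or in equilibrium, where $(\mu,\phi,\sigma)$ ranges over a compact box on which $|\phi|<1$ and $\sigma>0$. Consider either
$$
Y_k=X_k+\eta_k\qquad\mbox{or}\qquad Y_k=e^{X_k/2}\,\eta_k,
$$
with standard Gaussian $\zeta_k,\eta_k$. The second choice is the stochastic volatility model. Take $\alpha=2$ and $\alpha'=1$. Assumption \ref{aspt:drift} follows for small $c_0$ from
$$
\E e^{c_0(x+\sigma\zeta_1)^2}=(1-2c_0\sigma^2)^{-1/2}\exp\{c_0x^2/(1-2c_0\sigma^2)\}.
$$
Assumption \ref{aspt:anal} holds with $u=0$, and assumption \ref{aspt:lip} with $w(y)=1+y^2$. For identifiability, let $U_k=Y_k$ in the first case and $U_k=\log Y_k^2$ in the second. Then $U_k-X_k$ is i.i.d.\ noise with a known law. Let $\chi$ be its characteristic function and $v=\sigma^2/(1-\phi^2)$. We have
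$$
\bar\E_\theta e^{itU_1}=\chi(t)\,e^{it\mu-t^2v/2},\qquad
\bar\E_\theta e^{it(U_1+U_2)}=\chi(t)^2\,e^{2it\mu-t^2v(1+\phi)}.
$$
For a small fixed $t>0$, the parameter is a smooth function of these two complex numbers, so assumption \ref{aspt:ident} holds. The toy example of the introduction is covered in the same way.

Assumptions \ref{aspt:drift}--\ref{aspt:lip} also hold for multivariate nonlinear models $X_k=f_\theta(X_{k-1})+\zeta_k$, $Y_k=h_\theta(X_k)+\eta_k$ with nondegenerate Gaussian noise and a fixed starting point. It suffices that, uniformly in the parameter, $f_\theta$ and $h_\theta$ are Lipschitz in $x$, that they extend holomorphically to $\Theta_r$ with linear growth in $x$, and that $|f_\theta(x)|\le\kappa|x|+C$ on $\Theta$ for some $\kappa<1$.

\subsection{Uniform consistency}

We can now state the main result.

\begin{thm}
\label{thm:main}
Suppose that assumptions \ref{aspt:nondeg} and \ref{aspt:drift}--\ref{aspt:ident} hold. There is a constant $C$ such that, for every prior $\Pi$ and every $N\ge1$,
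$$
\sup_{n\ge1}\E\|\Pi_n^N-\Pi_n\|_\TV\le\frac C{\sqrt N},\qquad\quad
\sup_{n\ge1}\E\|\pi_n^N-\pi_n\|_\TV\le\frac C{\sqrt N}.
$$
The update from $\Pi_{n-1}^N$ to $\Pi_n^N$ takes at most $CN$ operations in expectation, and the storage between updates is polylogarithmic in $nN$.
\end{thm}

The proof is completed in appendix \ref{app:main}.

\begin{rem}
\textit{Scope of the result.} The theorem shows that uniform accuracy at bounded cost is possible. We have not optimized the algorithm, and the constants are large and depend badly on $p$ and $d$. The bounds on cost and on scratch space hold in expectation, and rare steps are expensive. They concern the update of $\Pi_n^N$. The unnormalized density of $\Pi_n^N$ can be evaluated at polylogarithmic cost, but integrating or sampling it is a separate $p$-dimensional problem, which no longer involves the data. Finally, the algorithm evaluates the transition density. We do not know whether bounded cost can be achieved for a signal that can only be simulated.
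\end{rem}

\appendix

\section{Some Basic Inequalities}
\label{app:facts}

\subsection{Polynomial interpolation}

Let $\HH$ be the Sobolev space of functions on $\Theta$ with square integrable derivatives up to order $p+1$. It is a Hilbert space, and $\sup_\Theta|f|+\Lip(f)\le C\|f\|_\HH$ by the Sobolev embedding theorem.

\begin{lem}
\label{lem:cheb}
For $m\ge1$, we have $\|\II_mf\|_\HH\le Cm^{3p+2}\max_{\rm nodes}|f|$. If $f$ is holomorphic on $\Theta_\rho$ with $0<\rho\le1$, then
$$
\sup_\Theta|f-\II_mf|\le C\rho^{-1}m^p(1+\rho/2)^{-m}\sup_{\Theta_\rho}|f|.
$$
The constant $C$ depends only on $p$.
\end{lem}

\begin{proof}
In one variable, the Lebesgue constant of the nodes is at most $1+\frac2\pi\log(m+1)\le2m$ \cite[theorem 15.2]{Tre13}. By Markov's inequality, differentiating a polynomial of degree $m$ multiplies its supremum on $[-1,1]$ by at most $m^2$. This gives the first bound.

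If a function of one variable is holomorphic and bounded by $1$ in the Bernstein ellipse of parameter $\varrho>1$, its interpolation error is at most $4\varrho^{-m}/(\varrho-1)$ \cite[theorem 8.2]{Tre13}. For $\varrho=1+\rho/2$, this ellipse lies within distance $\rho/2$ of $[-1,1]$. Interpolating one variable at a time gives the second bound.
\end{proof}

\subsection{Products of empirical measures}

\begin{lem}
\label{lem:mz}
Let $\nu_1,\ldots,\nu_i$ be independent empirical measures, each of $M$ i.i.d.\ samples from $\nu$, and let $\delta_j=\nu_j-\nu$. For $s\ge2$ there is a constant $C_s$ such that every bounded measurable $h$ satisfies
$$
\|(\delta_1\otimes\cdots\otimes\delta_i)(h)\|_{L^s}\le(C_s/\sqrt M)^i\sup|h|.
$$
\end{lem}

\begin{proof}
The Marcinkiewicz--Zygmund inequality gives $\E|\delta_1(g)|^s\le(C_s/\sqrt M)^s\,\nu(|g|^s)$. Apply it, conditionally on $\delta_2,\ldots,\delta_i$, to $g(x)=(\delta_2\otimes\cdots\otimes\delta_i)(h(x,\cdot))$. The claim follows by Fubini's theorem and induction on $i$.
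\end{proof}

\subsection{A two-path inequality}

The next lemma is a version of the argument in \cite{KV08,DFMP09}. It holds for arbitrary reference measures, and so applies to grids. Given $\sigma$-finite measures $\mu_a,\ldots,\mu_b$ on $\R^d$ and a transition density $q$, define
$$
\Gamma(dx)=\prod_{j=a+1}^bq(x_{j-1},x_j)\prod_{j=a}^b\mu_j(dx_j),\qquad
\langle f,g\rangle=\int f(x_a)g(x_b)\,\Gamma(dx).
$$

\begin{lem}
\label{lem:two}
Suppose that $0<\sigma_-\le q\le\sigma_+$ on $O\times O$ for a Borel set $O$, where $\sigma_-<\sigma_+$. Let $\beta=1-\sigma_-^2/\sigma_+^2$, and let $\#(x,z)$ be the number of $j\in\{a+1,\ldots,b\}$ with $x_{j-1},x_j,z_{j-1},z_j\in O$. If $f,f',g,g'\ge0$ and the four brackets below are finite, then
\begin{multline*}
|\langle f,g\rangle\langle f',g'\rangle-\langle f,g'\rangle\langle f',g\rangle|\\
\le\int\beta^{\#(x,z)}f(x_a)f'(z_a)\,|g(x_b)g'(z_b)-g'(x_b)g(z_b)|\,\Gamma(dx)\Gamma(dz).
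\end{multline*}
\end{lem}

\begin{proof}
The difference on the left is the integral on the right without the factor $\beta^{\#}$ and without the absolute value. Let $\chi_j$ be the indicator of $\{x_{j-1},x_j,z_{j-1},z_j\in O\}$, and write
$$
q(x_{j-1},x_j)q(z_{j-1},z_j)=\sigma_-^2\chi_j+r_j,\qquad
0\le r_j\le\beta^{\chi_j}q(x_{j-1},x_j)q(z_{j-1},z_j).
$$
Expand the product over $j$. In a term that contains a factor $\sigma_-^2\chi_j$, exchange $x_i$ and $z_i$ for all $i\ge j$. This reverses the sign of $g(x_b)g'(z_b)-g'(x_b)g(z_b)$ and leaves everything else unchanged, so the term vanishes. Only the term with $\prod_jr_j$ remains.
\end{proof}

\section{Proofs}
\label{app:proofs}

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on the time, the level, $N$, the parameter values or the prior.

\subsection{Proof of Theorem \ref{thm:approx}}
\label{app:approx}

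Put $g(\theta)=\exp\{\Delta(\theta)-\Delta(\hat\theta_n)\}$, so that $\hat\Pi_n$ has density $g/\Pi_n(g)$ with respect to $\Pi_n$. Then
$$
\|\hat\Pi_n-\Pi_n\|_\TV\le\Pi_n\left(\left|\frac g{\Pi_n(g)}-g\right|\right)+\Pi_n(|g-1|)\le2\,\Pi_n(|g-1|).
$$
Let $\Lambda=\Lip(\Delta)/\sqrt n$ and $t(\theta)=\sqrt n\,|\theta-\hat\theta_n|$. If $\Lambda\le c_*/4$, we have $|g-1|\le\Lambda te^{\Lambda t}\le(4\Lambda/c_*)\,e^{c_*t/2}$. If $\Lambda>c_*/4$, the total variation distance is at most $2\le8\Lambda/c_*$. In both cases,
$$
\|\hat\Pi_n-\Pi_n\|_\TV\le\frac{8\Lambda}{c_*}\,\Pi_n(e^{c_*t/2}).
$$
As $\Pi_n$ is the conditional law of $\vartheta$ and $\hat\theta_n$ is a function of the observations,
$$
\E\big[\Pi_n(e^{c_*t/2})^2\big]\le\E\,\Pi_n(e^{c_*t})=\E e^{c_*\sqrt n|\vartheta-\hat\theta_n|}\le C_*.
$$
The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:cost}}
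\label{app:cost}

Computing $D_{k,\ell}$ requires a bounded number of runs of (\ref{eq:forward}) at each of $O(m_\ell^p)$ nodes. This takes at most $C\ell^{8p+2}4^\ell$ operations, and $\sum_\ell\omega_\ell\,\ell^{8p+2}4^\ell<\infty$. The tables contain $\sum_{\ell\le\bar\ell_n}(m_\ell+1)^p\le C\bar\ell_n^{\,8p+1}$ numbers.

An observation $Y_j$ with $j\le n$ is used at a time $k>n$ only if $k-j\le C\log^2(2kN)$. If $k\le2n$, this implies $n-j\le C\log^2(2nN)$. If $k>2n$, it implies $k/2\le C\log^2(2kN)$, and hence $n\le k\le C\log^2(2N)$. \qed

\subsection{Proof of Theorem \ref{thm:loglik}}
\label{app:loglik}

Let the data be generated under $\PP_{\theta^\star}$, and let $\theta\in\Theta$ be the point at which the likelihood is evaluated. Our estimates are uniform in $\theta^\star$, and therefore hold under $\PP$ as well. Multiplying $\Upsilon$ by a positive function of $y$, and adjusting $\varphi$, changes $\LL_n$ and $\LL_n^N$ only by quantities that do not depend on $\theta$. We may thus assume that $\Upsilon_0(0,y)=1$.

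Write $L=L_\ell$. A \emph{window} is an interval $[a,b]$ of positive integers with $0\le b-a\le L$. The grids considered at level $\ell$ have size $M\in\{2^{\ell-1},2^\ell,2^{\ell+1}\}$. We omit $\theta$ and the window from the notation when possible. The empty interval, which occurs for $k=1$, contributes zero to $F_\ell$ and needs no estimate.

For random variables that depend on the level, write $U\prec2^{-t\ell}$ if
$$
\|U\|_{L^s}\le C_{s,\varepsilon}\,2^{(\varepsilon-t)\ell}\qquad\mbox{for all }s\ge1,\ \varepsilon>0,\ \ell\ge1.
$$
The constants must be uniform in $\theta$, $\theta^\star$, the time, the window and the grid size. An event is \emph{negligible} if its probability is $O(2^{-t\ell})$ for every $t$, with the same uniformity. Since $L_\ell/\ell\to\infty$, an event of probability $O(e^{-L})$ is negligible. The following rules are immediate from the inequalities of H\"older and Markov.
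\begin{itemize}
\item Bounds of the form $\prec$ can be multiplied, and summed over polynomially many terms in $\ell$.
\item The maximum of $C4^\ell$ variables, each $\prec1$, is $\prec1$.
\item If $U\prec1$, then $\{|U|>2^{\varepsilon\ell}\}$ is negligible for every $\varepsilon>0$.
\item If $U\prec1$ and $\Omega'$ is negligible, then $U1_{\Omega'}\prec2^{-t\ell}$ for every $t$.
\end{itemize}

We start with exponential moments of the model.

\begin{lem}
\label{lem:mom}
We have $\sup_{\theta,j}\E_\theta e^{c_0V(X_j)}<\infty$. With $c_2=(1-\kappa)c_0$,
\begin{equation}
\label{eq:mgf}
\E_\theta\bigg[\exp\bigg(c_2\sum_{j=a}^bV(X_j)\bigg)\bigg|X_{a-1}\bigg]\le C^{b-a+1}e^{\kappa c_0V(X_{a-1})}.
\end{equation}
Moreover, $\Sigma=V(X_{a-1})+\sum_{j=a}^b\{V(X_j)+u(Y_j)\}$ satisfies $\E_\theta e^{c\Sigma}\le e^{C(b-a+1)}$.
\end{lem}

\begin{proof}
Assumption \ref{aspt:drift} and Jensen's inequality give $\E_\theta e^{c_0V(X_j)}\le C(\E_\theta e^{c_0V(X_{j-1})})^\kappa$, which proves the first claim. To obtain (\ref{eq:mgf}), integrate out $X_b,\ldots,X_a$ in turn, using $c_2+\kappa c_0=c_0$. For $c\le c_1$, assumption \ref{aspt:anal} and Jensen's inequality give $\E_\theta[e^{cu(Y_j)}|X]\le(Ce^{CV(X_j)})^{c/c_1}$. For small $c$, the last claim now follows from the first two.
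\end{proof}

In particular, $u(Y_j)$ has a uniformly bounded exponential moment. For $R\ge1$ and any path with $\max_j|x_j|\le R$, assumptions \ref{aspt:anal} and \ref{aspt:lip} imply that
\begin{equation}
\label{eq:pathbd}
\sup_{\theta\in\Theta}|\log W_\theta(x)|\le CL\exp(CR^{\alpha'})\max_{a\le j\le b}\{u(Y_j)+w(Y_j)\}.
\end{equation}
As $\gamma>\alpha'$, the function $\exp(C|x|^{\alpha'})$ has moments of all orders under $\nu$. Taking for $R$ the largest norm of a particle in the window, or $1$ if that is larger, we obtain the crude bound
\begin{equation}
\label{eq:crude}
\sup_{\theta\in\Theta}|\log Z_\theta(\xi)|\prec1.
\end{equation}

Let $\nu_j$ be the empirical measure of the grid at time $j$. Then $Z(\xi)=(\nu_a\otimes\cdots\otimes\nu_b)(W)$, and we put $Z=(\nu\otimes\cdots\otimes\nu)(W)$. Let $\Q_\xi$ and $\Q$ be the probability measures on paths whose densities with respect to these two product measures are proportional to $W$. The next lemma localizes $\Q$, even though $\theta$ may differ from $\theta^\star$.

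\begin{lem}
\label{lem:tight}
There is a constant $A\ge1$ such that, for every window, the set $\K=\{x:\sum_{j=a}^bV(x_j)\le AL\}$ satisfies $\Q(\K^c)\le e^{-2L}$ outside a negligible event.
\end{lem}

\begin{proof}
Let $Z^\star$ be the conditional density of $(Y_a,\ldots,Y_b)$ given $X_{a-1}$ under $\PP_{\theta^\star}$, evaluated at the data. Integrating over the observations shows that $\E[Z\Q(\K^c)/Z^\star]$ is at most the probability of $\K^c$ for the chain $q_\theta$ started at $*$. By (\ref{eq:mgf}), this is at most $e^{CL-c_2AL}$. The same computation gives $\E[Z/Z^\star]\le1$, so $Z$ is finite a.s.

Next, compare the joint density of $(X_j,Y_j)_{a\le j\le b}$ for the model $\theta$ started at $*$ with that for the model $\theta^\star$ started at $X_{a-1}$. By assumption \ref{aspt:anal}, their ratio is at least $e^{-C\Sigma}$. The conditional expectation of this ratio given $\mathcal F=\sigma\{X_{a-1},Y_a,\ldots,Y_b\}$ is $Z/Z^\star$. By Jensen's inequality, $Z^\star/Z\le\exp(C\,\E[\Sigma|\mathcal F])$, and by lemma \ref{lem:mom}, $\E\exp(c\,\E[\Sigma|\mathcal F])\le e^{CL}$. Markov's inequality now shows that, outside an event of probability $2e^{-L}$,
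$$
\Q(\K^c)=\frac{Z\Q(\K^c)}{Z^\star}\,\frac{Z^\star}{Z}\le e^{CL-c_2AL},
$$
where $C$ does not depend on $A$. It remains to choose $A$ large.
\end{proof}

Set $R=(AL)^{1/\alpha}$, so that paths in $\K$ stay in the ball $B$ of radius $R$ about the origin. Let $\tilde W$ equal $W$ on paths that stay in $B$, and zero elsewhere. Define $\tilde Z(\xi)$ and $\tilde Z$ from $\tilde W$ in the same way as $Z(\xi)$ and $Z$. Since $\alpha'<\gamma<\alpha$ and $L_\ell=O(\ell\log(\ell+1))$, we have $R^{\alpha'}\le R^\gamma=o(\ell)$. Hence $\log\tilde Z\prec1$, by (\ref{eq:pathbd}) and because $\nu(B)\ge c$.

Write $\delta(\xi)=(\nu_j-\nu)_{a\le j\le b}$. The main estimate is a second order expansion in this variable.

\begin{lem}
\label{lem:expand}
For every window there is a polynomial $\mathsf P$ of degree at most two in $\delta$, whose coefficients depend on $\ell$, $\theta$ and the observations but not on the grid or its size, such that
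$$
\log Z(\xi)-\mathsf P(\delta(\xi))\prec2^{-3\ell/2}.
$$
Moreover, $\log Z(\xi)-\log\tilde Z\prec2^{-\ell/2}$, and $\Q_\xi(\K^c)\le4e^{-L}$ outside a negligible event.
\end{lem}

\begin{proof}
Consider a path that stays in $B$. As a function of the single coordinate $x_j\in B$, the quantity $\log\{\nu(x_j)W(x)\}$ is Lipschitz with constant $K_0=3\exp(CR^{\alpha'})\max_iw(Y_i)$. The points of $B$ within distance $1/K_0$ of $x_j$ form a set of volume at least $cK_0^{-d}$. Therefore
$$
\int\tilde W(x)\,\nu(dx_j)\ge cK_0^{-d}\,\nu(x_j)\,\tilde W(x).
$$
It follows that $\tilde W\le K\int\tilde W\,\nu(dx_j)$ everywhere, with $K=CK_0^d\,e^{R^\gamma}\prec1$.

For $J\subseteq[a,b]$, let $h_J$ be the function of $(x_j)_{j\in J}$ obtained by integrating $\tilde W/\tilde Z$ against $\nu$ in all other coordinates. Iterating the last inequality over $j\in J$, and then integrating out the other coordinates, gives $0\le h_J\le K^{|J|}$. Substituting $\nu_j=\nu+\delta_j$ yields
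$$
\frac{\tilde Z(\xi)}{\tilde Z}=1+\sum_{J\ne\varnothing}\Big(\bigotimes_{j\in J}\delta_j\Big)(h_J).
$$
The event $\Omega_0=\{K\le2^{\ell/4}\}$ depends only on the observations, and its complement is negligible. Let $T_1,T_2,T_3$ be $1_{\Omega_0}$ times the parts of the sum with $|J|=1$, $|J|=2$ and $|J|\ge3$. Put $T=T_1+T_2+T_3$. By lemma \ref{lem:mz}, the conditional $L^s$ norm of $T_i$ given the observations is at most $1_{\Omega_0}\,\tau^ie^\tau$, where $\tau=C_s(L+1)K/\sqrt M$. On $\Omega_0$, the number $\tau$ is bounded by a constant depending only on $s$. Thus
\begin{equation}
\label{eq:T}
T_i\prec2^{-i\ell/2},\qquad i=1,2,3.
\end{equation}

The average of $Z(\xi)\Q_\xi(\K^c)$ over the grid is $Z\Q(\K^c)$. By lemma \ref{lem:tight}, Markov's inequality and (\ref{eq:T}), the following all hold outside a negligible event:
$$
\Omega_0,\qquad|T|\le\tfrac12,\qquad\Q(\K^c)\le e^{-2L},\qquad Z(\xi)\Q_\xi(\K^c)\le e^{-L}Z.
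$$
They imply that $\tilde Z\ge Z/2$ and $\tilde Z(\xi)=\tilde Z(1+T)\ge Z/4$. Consequently $\Q_\xi(\K^c)\le4e^{-L}$ and $0\le Z(\xi)-\tilde Z(\xi)\le4e^{-L}\tilde Z(\xi)$, so that
$$
\log Z(\xi)=\log\tilde Z+T-\tfrac12T^2+O(|T|^3+e^{-L}).
$$
Define $\mathsf P=\log\tilde Z+T_1+T_2-\frac12T_1^2$. Outside the negligible event, both asserted bounds follow from (\ref{eq:T}). On that event we use that $\log Z(\xi)$, $\log\tilde Z$ and $\mathsf P$ are all $\prec1$.
\end{proof}

We now show that changing the window has little effect. For a time $k$, let $\pi^{(\ell)}$ be the law of $x_k$ under the measure $\Q$ of the window $[a_\ell,k]$.

\begin{lem}
\label{lem:forget}
For $\ell\ge2$ and each $\theta$, we have $F_\ell(\xi)-F_{\ell-1}(\xi)\prec2^{-2\ell}$ and $\E\|\pi^{(\ell)}-\pi^{(\ell-1)}\|_\TV\le C2^{-\ell}$.
\end{lem}

\begin{proof}
By (\ref{eq:crude}), it suffices to consider large $\ell$, for which $L_{\ell-1}-1\ge L/2$. We may also assume that $a_\ell\ne a_{\ell-1}$, so that $a:=a_{\ell-1}=k-L_{\ell-1}$. Take $O=\{V\le16A\}$ in lemma \ref{lem:two}. By assumption \ref{aspt:anal}, we can choose $\beta<1$ independently of $\theta$. A path in $\K$ has at most $L/16$ points outside $O$. Two such paths therefore spoil at most $L/4$ of the transitions in $[a,k-1]$, and satisfy $\#(x,z)\ge L/4$.

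Apply lemma \ref{lem:two} on $[a,k-1]$ with $\mu_j(dx)=\Upsilon_\theta(x,Y_j)\nu(x)^{-1}\nu_j(dx)$. Let $f$ and $f'$ collect the factors to the left of $x_a$ for the starting times $a_\ell$ and $a$, summed over the earlier particles. Let $g$ collect the factors at time $k$, summed over the particles at that time, and let $g'=1$. Then
$$
P_1=\langle f,g\rangle\langle f',g'\rangle=Z^{a_\ell,k}(\xi)Z^{a,k-1}(\xi),\qquad
P_2=\langle f,g'\rangle\langle f',g\rangle=Z^{a_\ell,k-1}(\xi)Z^{a,k}(\xi),
$$
and $F_\ell(\xi)-F_{\ell-1}(\xi)=\log(P_1/P_2)$. In lemma \ref{lem:two}, bound the absolute value in the integrand by the sum of its two terms. Each resulting integral is $P_1$ or $P_2$ times the mean of $\beta^{\#}$ under a product of two of the measures $\Q_\xi$. By lemma \ref{lem:expand} for these four windows, outside a negligible event,
$$
|P_1-P_2|\le(\beta^{L/4}+8e^{-L})(P_1+P_2).
$$
For large $\ell$ this gives $|\log(P_1/P_2)|\le4(\beta^{L/4}+8e^{-L})$. Together with (\ref{eq:crude}), it proves the first claim.

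For the second claim, apply lemma \ref{lem:two} on $[a,k]$ with $\mu_j(dx)=\Upsilon_\theta(x,Y_j)\,dx$, with the analogous $f,f'$, with $g$ an indicator, and with $g'=1$. Divide by $\langle f,1\rangle\langle f',1\rangle$. By lemma \ref{lem:tight}, we obtain $\|\pi^{(\ell)}-\pi^{(\ell-1)}\|_\TV\le2(\beta^{L/4}+2e^{-2L})$ outside a negligible event.
\end{proof}

The last source of error is interpolation.

\begin{lem}
\label{lem:interp}
For $\ell\ge2$, $m\in\{m_{\ell-1},m_\ell\}$ and every window, we have
$$
\sup_\Theta|\II_m\log Z(\xi)-\log Z(\xi)|\prec2^{-2\ell}.
$$
\end{lem}

\begin{proof}
Outside a negligible event, all particles in the window have norm at most $\ell^{2/\gamma}$, and $u(Y_j)\le\ell^2$ for all $j$ in the window. As $\gamma>\alpha/2$, the particles then satisfy $V\le2\ell^4$. By assumption \ref{aspt:anal} and Cauchy's estimate, the first derivatives of $z\mapsto\log W_z(x)$ are bounded by $C\ell^6$ on $\Theta_{r/2}$, for every path $x$ in the grid.

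Let $\rho=c\,\ell^{-6}$ with $c$ small. For $z\in\Theta_\rho$, let $\theta$ be the nearest point of $\Theta$. Then $|\log W_z(x)-\log W_\theta(x)|\le1$ for every such path. Hence $Z_z(\xi)/Z_\theta(\xi)$ is a convex combination of numbers $e^\zeta$ with $|\zeta|\le1$. Its real part is at least $e^{-1}\cos1$, and its modulus is at most $e$. The principal logarithm of $Z_z(\xi)$ is therefore holomorphic on $\Theta_\rho$, and bounded there by $C+\sup_\Theta|\log Z_\theta(\xi)|$. Since $\rho m\ge c\,\ell^2$, lemma \ref{lem:cheb} and (\ref{eq:crude}) give the claim outside the negligible event. On that event, the interpolation error is $\prec1$ by the first part of lemma \ref{lem:cheb} and (\ref{eq:crude}).
\end{proof}

These estimates combine as follows.

\begin{lem}
\label{lem:level}
We have $\|D_{k,\ell}\|_\HH\prec2^{-3\ell/2}$.
\end{lem}

\begin{proof}
For $\ell=1$, use (\ref{eq:crude}) and lemma \ref{lem:cheb}. Let $\ell\ge2$ and fix $\theta$. By lemmas \ref{lem:forget} and \ref{lem:interp}, up to an error $\prec2^{-2\ell}$, the value $D_{k,\ell}(\theta)$ equals
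\begin{equation}
\label{eq:anti}
S_\ell(\xi_{(1)}\cup\xi_{(2)},\,\xi_{(3)}\cup\xi_{(4)})-\frac14\sum_{i=1}^2\sum_{j=3}^4S_\ell(\xi_{(i)},\xi_{(j)}).
\end{equation}
By lemma \ref{lem:expand}, at the price of an error $\prec2^{-3\ell/2}$, we can replace every $F_\ell(\xi)$ in this expression by one and the same polynomial $\mathsf c+\mathsf T(\delta)+\mathsf B(\delta,\delta)$ in $\delta=\delta(\xi)$. Here $\mathsf T$ is linear and $\mathsf B$ is symmetric and bilinear. Pooling two grids of equal size averages their values of $\delta$. So $S_\ell(\xi,\xi')$ is replaced by
$$
\mathsf c+\tfrac12\mathsf T(\delta)+\tfrac12\mathsf T(\delta')+\mathsf B(\delta,\delta'),\qquad\delta'=\delta(\xi').
$$
This is affine in each of $\delta$ and $\delta'$ separately, and so (\ref{eq:anti}) is replaced by zero. We have shown that $D_{k,\ell}(\theta)\prec2^{-3\ell/2}$, uniformly in $\theta$.

Finally, $D_{k,\ell}=\II_{m_\ell}D_{k,\ell}$, and both $m_\ell$ and the number of nodes are polynomial in $\ell$. The first part of lemma \ref{lem:cheb} completes the proof.
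\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loglik}]
Write $\E[\,\cdot\,|Y]$ for the average over the randomness of the algorithm. By lemma \ref{lem:level}, the series $\psi_k=\sum_{\ell\ge1}\E[D_{k,\ell}|Y]$ converges in $L^2(\PP;\HH)$. Its $\ell$th partial sum is $\E[\II_{m_\ell}S_\ell(\xi,\xi')|Y]$, for independent grids of size $2^\ell$.

Fix $k$ and $\theta$, and let $\ell\to\infty$. Eventually $a_\ell=1$. By lemmas \ref{lem:expand} and \ref{lem:interp}, the partial sum at $\theta$ differs from $\log\tilde Z^{1,k}-\log\tilde Z^{1,k-1}$ by a quantity that tends to zero in $L^1$. The truncation radius tends to infinity, so $\log\tilde Z^{1,k}\to\LL_k(\theta)$ by monotone convergence. Thus $\psi_k(\theta)=\LL_k(\theta)-\LL_{k-1}(\theta)$ a.s., and we may define $\Delta_n^N=\LL_n^N-\sum_{k\le n}\psi_k$.

Given the observations, $\LL_n^N$ is a sum of $nN$ independent elements of the Hilbert space $\HH$. By lemma \ref{lem:level},
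$$
\E\big\|\LL_n^N-\E[\LL_n^N|Y]\big\|_\HH^2\le\frac1N\sum_{k=1}^n\sum_{\ell\ge1}\frac{\E\|D_{k,\ell}\|_\HH^2}{\omega_\ell}
\le\frac{Cn}N\sum_{\ell\ge1}2^{-11\ell/4}\,2^{5\ell/2}\le\frac{Cn}N.
$$
The remaining part of $\Delta_n^N$ is $-\sum_{k\le n}\sum_{\ell>\bar\ell_k}\E[D_{k,\ell}|Y]$. Its norm in $L^2(\PP;\HH)$ is at most
$$
C\sum_{k=1}^n2^{-\bar\ell_k}\le C\sum_{k=1}^n(kN)^{-1/2}\le C\sqrt{n/N}.
$$
As $\Lip(\cdot)\le C\|\cdot\|_\HH$, the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}
\label{app:conc}

Assumption \ref{aspt:drift} and Jensen's inequality give $\int V(x')q_\theta(x,x')\,dx'\le\kappa V(x)+C$. Assumption \ref{aspt:anal} gives $q_\theta(x,x')\ge e^{-CV(x)}e^{-CV(x')}$, which is a minorization on every sublevel set of $V$, uniformly in $\theta$. Under these two conditions, Harris' theorem \cite{HM11} provides a unique invariant law $\lambda_\theta$ and constants $C$ and $\beta_0<1$, depending only on the drift and minorization constants, such that the $i$-step kernel satisfies
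$$
\|q_\theta^i(x,\cdot)-\lambda_\theta\|_\TV\le CV(x)\,\beta_0^i.
$$

Work under $\PP_\theta$. As $\Theta$ is bounded, we may assume that $n\ge2k_0$. Put $n'=n-k_0+1$, $U_i=\Psi(Y_i,\ldots,Y_{i+k_0-1})-\bar\Psi(\theta)$ and $S=\sum_{i=1}^{n'}U_i$. Let $\mathcal F_j=\sigma\{X_i,Y_i:1\le i\le j\}$. For every $j\ge0$,
$$
\sum_{i>j}|\E_\theta[U_i|\mathcal F_j]|\le C\sum_{i\ge1}\min\{1,V(X_j)\beta_0^i\}\le C\{1+\log V(X_j)\}\le CV(X_j)^{1/2}.
$$
In particular, $|\E_\theta S|\le C$. Consider the martingale differences $d_j=\E_\theta[S|\mathcal F_j]-\E_\theta[S|\mathcal F_{j-1}]$. The terms $U_i$ with $i\le j-k_0$ cancel, and only $k_0$ others have $i\le j$. Therefore
$$
|d_j|\le C\{V(X_j)^{1/2}+V(X_{j-1})^{1/2}\}.
$$
By lemma \ref{lem:mom}, $\|d_j\|_{L^s}\le C\sqrt s$ for $s\ge2$. Real martingale differences satisfy $\|\sum_jd_j\|_{L^s}^2\le(s-1)\sum_j\|d_j\|_{L^s}^2$ \cite{Rio09}. Applying this to each coordinate gives $\|S\|_{L^s}\le Cs\sqrt n$ for all $s\ge2$. Summing the exponential series, we find that $\E_\theta\exp(c|S|/\sqrt n)\le C$.

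Let $\hat\Psi_n$ be the average of $\Psi(Y_i,\ldots,Y_{i+k_0-1})$ over $i\le n'$. Choose a sequence in $\Theta$ whose image under $\bar\Psi$ is dense in $\bar\Psi(\Theta)$. Let $\hat\theta_n$ be its first element at which $|\hat\Psi_n-\bar\Psi(\cdot)|$ is within $n^{-1/2}$ of its infimum. By assumption \ref{aspt:ident},
$$
c\,|\hat\theta_n-\theta|\le|\bar\Psi(\hat\theta_n)-\bar\Psi(\theta)|\le2|S|/n'+n^{-1/2}.
$$
Thus $\E_\theta\exp(c\sqrt n\,|\hat\theta_n-\theta|)\le C$ uniformly in $\theta$ and $n$. Integrate this bound against $\Pi$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

By theorem \ref{thm:loglik} and Fubini's theorem, almost surely $\LL_n^N=\LL_n+\Delta_n^N$ at $\Pi$-almost every point. The first bound therefore follows from theorem \ref{thm:approx}, theorem \ref{thm:loglik} and proposition \ref{prop:conc}. The statements on cost and storage are proposition \ref{prop:cost}.

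For the second bound, we use that $\Pi_n$ is the conditional law of $\vartheta$ to write
$$
\E\|\pi_n^N-\pi_n\|_\TV\le\E\|\Pi_n^N-\Pi_n\|_\TV+\int\E_\theta\|\pi_n^{\theta,N}-\pi_n^\theta\|_\TV\,\Pi(d\theta).
$$
Take $\ell=1+\lceil\frac32\log_2N\rceil$, $k=n$ and $\theta^\star=\theta$ in appendix \ref{app:loglik}, and consider the window $[a_\ell,n]$. Since $\pi^{(\ell')}=\pi_n^\theta$ for all large $\ell'$, lemma \ref{lem:forget} gives $\E_\theta\|\pi^{(\ell)}-\pi_n^\theta\|_\TV\le C2^{-\ell}$.

Let $\pi_\xi$ be the law of $x_n$ under $\Q_\xi$. Then $\pi_n^{\theta,N}=\E[\pi_\xi|Y]$, while $\pi^{(\ell)}=\E[\pi_\xi Z(\xi)/Z\,|Y]$. On the event $\Omega_0\cap\{\Q(\K^c)\le e^{-2L}\}$ from the proof of lemma \ref{lem:expand}, it follows that
$$
\|\pi_n^{\theta,N}-\pi^{(\ell)}\|_\TV\le\E\big[|Z(\xi)/Z-1|\,\big|Y\big]\le\E\big[|T|\,\big|Y\big]+2e^{-2L}.
$$
Here we have used that $Z(\xi)-\tilde Z(\xi)\ge0$ has conditional mean $Z-\tilde Z\le e^{-2L}Z$. The complement of this event is negligible, so (\ref{eq:T}) gives
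$$
\E_\theta\|\pi_n^{\theta,N}-\pi^{(\ell)}\|_\TV\le C2^{-\ell/3}\le CN^{-1/2}.
$$
This proves the second bound. \qed

\end{document}
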